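\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SO}{SO}
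\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{Locally Convex Loops in Real Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational Betti numbers of the space of closed locally convex curves in the flag manifold of a split real simple group $G$, for every $G$ not of type $A_1$, $B_n$ or $C_n$. This covers the even orthogonal groups and all five exceptional groups. The homology is that of the loop space of $G$ together with further summands. One of these is governed by the maximal compact subgroup of the split form of the Langlands dual group. In type $F_4$ there are two more, one of which has the exponents $1,1,2,6$.
\end{abstract}

\maketitle

\section{Introduction}

A periodic linear differential equation can be studied through the closed or quasi-periodic curve traced by its solutions. For a scalar equation of order $n+1$, this is a curve in $\R\mathbb P^n$ without flattening points, and its osculating flags form a curve in the flag manifold. Drinfeld and Sokolov~\cite{DS} extended such equations to all simple Lie algebras, where they are now called opers. Ovsienko and Khesin~\cite{OK} related the symplectic leaves of the Gelfand--Dickey bracket to homotopy classes of the curves with given monodromy. The topology of these spaces of curves is hard to determine, because they do not obey the h-principle.

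The literature concentrates on type $A_n$. The connected components were found by Little~\cite{Li} for $n=2$ and by M.~Shapiro~\cite{Sh} in general; see also \cite{KhSh}. The homotopy type was determined by Saldanha~\cite{Sa} for $n=2$, and by Alves, Goulart and Saldanha~\cite{AGS} for $n=3$. These are the only groups of rank at least two for which we know of a published computation of the homology.

In this paper, we consider the problem for a general root system. In the rest of the introduction, we state the results and outline the method.

\subsection{The Betti numbers}\label{ssresults}

Let $\fg$ be a split real simple Lie algebra with Chevalley generators $e_i,f_i$, for $1\le i\le r$. Let $G$ be the identity component of its adjoint group, and let $K\subset G$ be the maximal compact subgroup whose Lie algebra is generated by the elements $k_i=f_i-e_i$. It is a finite cover of the real flag manifold. A curve $\Gamma:[0,1]\to K$ is {\em locally convex} if
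$$
\Gamma^{-1}\Gamma'=\sum_i\kappa_i\,k_i
$$
for continuous functions $\kappa_i>0$. For $x\in K$, let $\CL(x)$ be the space of such curves from $1$ to $x$, with the uniform topology on the $\kappa_i$. The space $\CL=\CL(1)$ of locally convex loops is our model for the space of opers on the circle with trivial monodromy.

If the rational cohomology of a compact connected semisimple group $H$ is the exterior algebra on generators of degrees $2p_j+1$, we call the $p_j$ its exponents and put
$$
P_H(t)=\prod_j\frac1{1-t^{2p_j}}.
$$
This is the Poincar\'e series of one component of the loop space $\Omega H$. Throughout, homology has coefficients in a field $\kk$ of characteristic different from $2$.

\begin{Theorem}\label{tmain}
Suppose $\fg$ is simply-laced of rank at least two, or of type $G_2$. Then the Poincar\'e series of $\CL$ is
$$
\big(|\pi_1(K)|+1\big)\,P_K(t).
$$
\end{Theorem}

\begin{Theorem}\label{tf4}
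Suppose $\fg$ is of type $F_4$ and $\kk$ has characteristic zero. Then the Poincar\'e series of $\CL$ is
$$
\frac{4}{(1-t^2)^2(1-t^6)(1-t^{10})}+\frac{1}{(1-t^2)^2(1-t^4)(1-t^{12})}.
$$
\end{Theorem}

Table~1 lists the data. In types $A_2$ and $A_3$, Theorem~\ref{tmain} gives $3/(1-t^2)$ and $5/(1-t^2)^2$, in agreement with \cite{Sa} and \cite{AGS}. Theorem~\ref{tall} treats all of the spaces $\CL(x)$.

\begin{table}[ht]\centering
$
\begin{array}{|l|l|l|l|}
\hline
\fg & \fk & |\pi_1(K)| & \mbox{Exponents of }K\\
\hline
A_{2s} & \mathfrak{so}_{2s+1} & 2 & 1,3,\dots,2s-1\\
A_{2s-1},\ s\ge2 & \mathfrak{so}_{2s} & 4 & 1,3,\dots,2s-3,\ s-1\\
D_{2s+1} & \mathfrak{so}_{2s+1}\oplus\mathfrak{so}_{2s+1} & 4 & 1,3,\dots,2s-1 \mbox{ (twice)}\\
D_{2s} & \mathfrak{so}_{2s}\oplus\mathfrak{so}_{2s} & 8 & 1,3,\dots,2s-3,\ s-1 \mbox{ (twice)}\\
E_6 & \mathfrak{sp}(4) & 2 & 1,3,5,7\\
E_7 & \mathfrak{su}_8 & 4 & 1,2,3,4,5,6,7\\
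E_8 & \mathfrak{so}_{16} & 2 & 1,3,5,7,7,9,11,13\\
F_4 & \mathfrak{sp}(3)\oplus\mathfrak{sp}(1) & 2 & 1,1,3,5\\
G_2 & \mathfrak{so}_4 & 2 & 1,1\\
\hline
\end{array}
$
\medskip
\caption{Maximal compact subgroups of split adjoint groups.}
\end{table}

The h-principle would predict $|\pi_1(K)|P_K(t)$. The additional copy of $P_K(t)$ in Theorem~\ref{tmain} comes from the Langlands dual group. Let $\check K$ be a maximal compact subgroup of a connected split group whose root system is dual to that of $\fg$. In the types above, it is locally isomorphic to $K$.

\begin{Theorem}\label{tdual}
Suppose $\fg$ is not of type $A_1$ or $B_n$, $n\ge 2$. Appending the loop $\epsilon$ of Section~\ref{sscomp} is an idempotent operator on $H_*(\CL)$, and its kernel has Poincar\'e series $P_{\check K}(t)$.
\end{Theorem}

For example, in type $C_n$ with $n\geq 3$, the Lie algebra of $K$ is $\mathfrak u_n$, but the exponents which occur are those of $\SO_n\times\SO_{n+1}$. In this type we do not compute the complementary summand. We make no claims about type $B_n$, or about $2$-torsion.

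\subsection{Sketch of the argument}

The homology groups of the spaces $\CL(x)$ are the stalks of a complex of sheaves $\CF$ on $K$. Concatenation of curves makes $\CF$ an idempotent algebra for convolution, so $H_*(\CL)$ is the endomorphism algebra of the unit of a monoidal category. Idempotents in $H_0(\CL)$ split $\CF$ into summands. One summand is locally constant and accounts for $\Omega K$.

In the types of Table~1, each of the other summands has a top cohomology sheaf $\CC$ with stalks of dimension at most one. The stalk at $1$ of the convolution $\CC*\CC$ is a finite-dimensional Hopf algebra, Koszul dual to the corresponding factor of $H_*(\CL)$. The structure theory of Hopf algebras then reduces everything to the Betti numbers of this stalk. For the summand containing the convex curves, the stalk is computed by the cellular complex of the dual real flag manifold, with the differential divided by two.

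Several ingredients have antecedents in type $A$. The reduction to finitely many endpoints is the chopping operation of Saldanha and B.~Shapiro~\cite{SS}. The words of Section~\ref{sscomp} are the generic itineraries of Goulart and Saldanha~\cite{GS}, who also proved the h-principle for noncentral endpoints. Mostovoy and Sadykov~\cite{MS} recovered the loop space by inverting a twist. Our use of $\CF$ follows the pattern of Tamarkin's projectors~\cite{Ta} and the idempotents of Boyarchenko and Drinfeld~\cite{BD}. The group $\check K$ also appears in the work of Casian and Kodama~\cite{CK} on the Toda lattice.

\subsection{Organization of paper}

Section~\ref{sprel} fixes notation. In Section~\ref{scurves}, we find the components of the spaces of curves. In Section~\ref{ssheaf}, we introduce $\CF$ and identify its locally constant summand. Section~\ref{shopf} contains the Hopf algebra argument. We apply it to the convex summand in Section~\ref{sdual}, and to the two further summands of type $F_4$ in Section~\ref{sf4}. Section~\ref{sconc} assembles the results.

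\section{Preliminaries}\label{sprel}

\subsection{Notation}

From now on, $\fg$ is not of type $A_1$ or $B_n$, $n\geq 2$. Let $G=KAN$ be the Iwasawa decomposition, let $B=AN$, and let $N^-$ be opposite to $N$. We identify $K$ with $G/B$. Let $W$ be the Weyl group, with simple reflections $s_i$, simple roots $\alpha_i$, and longest element $w_0$. Put $D=\ell(w_0)=\dim K$, and
$$
x_i(\theta)=\exp(\theta k_i),\qquad n_i=x_i(\pi/2),\qquad m_i=x_i(\pi).
$$
The $n_i$ generate an extension $\tW$ of $W$ by the elementary abelian $2$-group $M$ generated by the $m_i$. They satisfy the braid relations, so reduced words define lifts $n_w$ of the elements $w\in W$. We write $n_0=n_{w_0}$. Conjugation by $n_0$ permutes the $n_i$.

For a root $\beta$, let $m_\beta=\beta^\vee(-1)\in M$. Our assumption on the type says that no coroot is twice a coweight, so $m_\beta\ne1$. For $m\in M$ and $w\in W$, we have
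\begin{gather}
m\,x_i(\theta)\,m^{-1}=x_i(\alpha_i(m)\theta),\label{econj}\\
\hat w:=n_wn_{w^{-1}}=\prod_{\beta>0,\ w^{-1}\beta<0}m_\beta=(\rho^\vee-w\rho^\vee)(-1).\label{ehat}
\end{gather}
Since $G$ is adjoint, $n_0^2=1$, and only $m=1$ satisfies $\alpha_i(m)=1$ for all $i$.

\subsection{Bruhat cells}\label{sscells}

The $B$-orbits in $K$ are the cells $X_n=K\cap BnB$, for $n\in\tW$. They are permuted by inversion, and by left and right translation by $M$. Put $U=X_{n_0}$, so that the open cells are the translates $Um$.

For a reduced word $w=s_{i_1}\cdots s_{i_l}$, the product $x_{i_1}(\theta_1)\cdots x_{i_l}(\theta_l)$ maps $(0,\pi)^l$ diffeomorphically onto $X_{n_w}$; see \cite{RSM}. Write $w'\lessdot w$ for the covering relation of the Bruhat order. Such a $w'$ is obtained by deleting a unique letter, say the $j$-th. The open faces $\theta_j=0$ and $\theta_j=\pi$ of the cube then map onto two cells over $w'$. These differ by some $m_\beta$, so they are distinct, and each has incidence number $\pm1$ with $X_{n_w}$.

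A curve $\theta\mapsto y\,x_i(\theta)$ changes cells exactly on a coset of $\pi\Z$. If $\ell(nn_i)>\ell(n)$, then
\begin{equation}\label{estep}
n\,x_i(\pm\theta)\in X_{nn_i^{\pm1}}\quad\mbox{for }0<\theta<\pi .
\end{equation}

\subsection{Sheaves of chains}

By a sheaf we mean an object of the derived $\infty$-category of sheaves of $\kk$-vector spaces on $K$. This category is monoidal under group convolution $*$. We write $\delta_x$ for the skyscraper at $x$, so that $\delta_1$ is the unit.

For any continuous map $p:V\to K$, the assignment $O\mapsto C_*(p^{-1}O)$ of singular chains is a cosheaf. By Verdier duality in the form of \cite[Theorem 5.5.5.1]{HA}, there is a sheaf $[V]$ with
$$
\Gamma_c(O,[V])=C_*(p^{-1}O),\qquad [V]_x=C_*(V,V\setminus p^{-1}(x)).
$$
It is covariant in $V$, and invariant under homotopies over $K$. The K\"unneth formula gives $[V\times V']\simeq[V]*[V']$, where $V\times V'$ maps to $K$ by multiplication. If $V$ is an interval $[a,b]$ or its interior, then $[V]=p_!\kk_{(a,b)}[1]$.

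\section{Locally convex curves}\label{scurves}

\subsection{The endpoint map}

Let $\CU$ be the space of all locally convex curves starting at $1$. It is an open convex set in the Banach space of continuous $\kappa=\sum\kappa_ik_i$. Let $\bU$ be its closure, defined by $\kappa_i\ge0$, and let $\ev:\bU\to K$ be the endpoint map. For $O\subset K$ open, the inclusion
\begin{equation}\label{edense}
\CU\cap\ev^{-1}(O)\subset\ev^{-1}(O)
\end{equation}
is a weak equivalence, since we may add a small constant to the $\kappa_i$ in any compact family.

The cone $\sum\R_{>0}f_i$ in $\fg/\mathfrak b$ is stable under $B$. Thus local convexity is a $G$-invariant condition on curves in $G/B$, and $B$ acts on $\CU$ compatibly with $\ev$.

We write $\Gamma\cdot\Gamma'$ for $\Gamma$ followed by $\Gamma(1)\Gamma'$, each traversed with a fixed reparametrization whose speed vanishes at the ends. This is a continuous operation on $\bU$. It is associative and unital up to homotopies which fix endpoints.

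\begin{Lemma}\label{lsub}
The map $\ev:\CU\to K$ is a submersion. There is a $\delta>0$ such that every curve in $\CU$ of length less than $\delta$ ends in $U$.
\end{Lemma}

\begin{proof}
After right translation, the derivative of $\ev$ takes a variation $\dot\kappa$ to $\int\Ad(\Gamma(t))\dot\kappa(t)\,dt$. Suppose $\xi\in\fk^*$ annihilates its image, and put $\xi_t=\xi\circ\Ad(\Gamma(t))$. Filter $\fk\simeq\fg/\mathfrak b$ by the subspaces $\fk_j$ coming from roots of height at most $j$. Every $\xi_t$ vanishes on $\fk_1$. If every $\xi_t$ vanishes on $\fk_j$, then by differentiation $\xi_t$ vanishes on $[\kappa(t),\fk_j]$. The map $\fk_j/\fk_{j-1}\to\fk_{j+1}/\fk_j$ induced by $\ad\kappa(t)$ is the action of the principal nilpotent $\sum\kappa_i(t)f_i$, so it is surjective. Hence $\xi=0$.

For the second assertion, we use Lusztig's totally positive set $N^-_{>0}\subset Bn_0B$. Its closure $N^-_{\geq0}$ is the semigroup generated by the $\exp(tf_i)$ with $t\ge0$, and $N^-_{\ge0}N^-_{>0}\subset N^-_{>0}$; see \cite{Lu}. A short curve has the form $u(t)B$, where $u(t)\in N^-$ and $u^{-1}u'\in\sum\R_{>0}f_i$. By the product formula, $u(1)\in N^-_{\ge0}$. By the first assertion, $u(1)$ is an interior point. So $u(1)v^{-1}\in N^-_{\ge0}$ for $v\in N^-_{>0}$ near $1$, and $u(1)\in N^-_{>0}$.
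\end{proof}

\subsection{Components}\label{sscomp}

Write $x_i[0,\theta]\in\bU$ for the arc of $x_i$ from $1$ to $x_i(\theta)$, and put $a_i=x_i[0,\pi]$. Let $\Pi$ be the monoid with generators $a_i$ and, for $i\ne j$, the relations
\begin{equation}\label{erel}
a_ia_j=a_ja_i\ \mbox{ if }\alpha_j(m_i)=1,\qquad a_ja_ia_j=a_i\ \mbox{ if }\alpha_j(m_i)=-1.
\end{equation}
The curves $a_i$ satisfy these relations up to homotopy in $\bU$ with fixed endpoints. By \eqref{econj}, such homotopies are given by
\begin{equation}\label{ehtpy}
x_j[0,\theta]\cdot a_i\cdot x_j[0,\pi-\theta]\quad\mbox{and}\quad x_j[0,\theta]\cdot a_i\cdot x_j[0,\theta]
\end{equation}
respectively. Let $\Pi_m$ be the fiber over $m$ of the homomorphism $\Pi\to M$ taking $a_i$ to $m_i$. Fix a short curve $\gamma\in\CU$.

\begin{Proposition}\label{pcomp}
The map $a\mapsto\gamma\cdot a$ is a bijection $\Pi_m\to\pi_0(\ev^{-1}(Um))$.
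\end{Proposition}

\begin{proof}
A cell of codimension one has the form $X_n$ with $n=n_0mn_i$. We call it a wall with label $a_i$. At the point $n$, the vector $nk_l$ is tangent to the wall for $l\ne i$, because $\ell(nn_l)<\ell(n)$. The vector $nk_i$ is transverse to it. By \eqref{estep} and $B$-invariance, a locally convex curve which meets this wall crosses it transversally, from $Um$ to $Umm_i$.

Call a curve in $\CU$ generic if it ends in an open cell and meets no cell of codimension at least two for $t>0$. By Lemma~\ref{lsub} and transversality, generic curves are dense. A generic curve begins in $U$ and crosses finitely many walls. Their labels form its word in $\Pi$.

{\em Surjectivity.} We show by induction on the number of crossings that a generic curve with word $a$ lies in the component of $\gamma\cdot a$. If there are no crossings, we shorten the curve and use that short curves form a convex set. Otherwise, we shorten the curve until it ends just beyond the last wall, which has label $a_i$, say. On a small final interval centered at the crossing time, we scale the $\kappa_l$ with $l\ne i$ down to zero. The endpoint stays beyond the wall, since to first order only $\kappa_i$ contributes to the transverse displacement. We obtain $\Gamma'\cdot x_i[0,\theta]$, where $\Gamma'$ ends just before the wall. Increasing $\theta$ to $\pi$ does not change the cell of the endpoint, and we arrive at $\Gamma'\cdot a_i$.

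{\em Injectivity.} It suffices to show that the word depends only on the component. By Lemma~\ref{lsub} and \eqref{edense}, a path of curves may be moved into $\CU$ and off the cells of codimension at least three for $t>0$. So we need only examine a neighborhood of a cell $X_n$ of codimension two.

Let $w\in W$ be the image of $n$, write $w_0=ws_is_j$, and put $\beta=s_i\alpha_j$. With $f_\beta$ a root vector for $-\beta$, a transverse slice at $n$ is
$$
(p,q)\mapsto n\exp(pf_i)\exp(qf_\beta)B .
$$
Its $A$-orbits are the origin, the four half-axes, and the four quadrants. By \eqref{estep}, the half-axes $q=0$ lie in the walls $X_{nn_i^{\pm1}}$, which have label $a_j$. We may therefore name the quadrants by signs $(\sigma,\tau)$, where $\sigma$ is the sign of $p$ and the quadrant lies in the cell of $nn_i^\sigma n_j^\tau$. These two walls lead from $(\sigma,-)$ to $(\sigma,+)$.

The half-axes $p=0$ lie over $ws_\beta=w_0s_i$, so they have label $a_i$. Since $p$ strictly increases along a locally convex curve through $n$, both lead from $p<0$ to $p>0$. The identity
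$$
n\,n_i^{-1}n_j^\tau\,m_i=n\,n_i\,n_j^{\tau\alpha_j(m_i)}
$$
shows that they lead from $(-,\tau)$ to $(+,\tau\alpha_j(m_i))$.

Thus the quadrants form a directed graph without oriented cycles. It has exactly one pair of distinct directed paths with the same ends, and their words are the two sides of the relation \eqref{erel}. Hence all generic curves near a given curve of our path have the same word in $\Pi$.
\end{proof}

We record the structure of $\Pi$. If the nodes $i,j$ are joined by a single or triple bond, then $a_ia_ja_i=a_j$ and $a_ja_ia_j=a_i$. Hence
$$
a_i^2=a_ia_ja_ia_j=a_j^2,\qquad a_i^5=a_j^2a_ia_j^2=a_i .
$$
Any other two generators commute, so every $a_i^2$ is central. Let $\alpha_i$ be a short simple root, where all roots count as short in the simply-laced types. By our assumption on the type, $i$ lies on a single or triple bond. So
$$
\epsilon=a_i^4\in\Pi_1
$$
is a central idempotent with $\epsilon a_i=a_i$, and it is independent of $i$. If $\epsilon a_j=a_j$ and $\alpha_j(m_l)=-1$, then \eqref{erel} gives $\epsilon a_l=a_l$. Moving from the short nodes towards the long ones, we find
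\begin{equation}\label{eeps}
\epsilon a_l=a_l\quad\mbox{for all }l.
\end{equation}
No relation involves the empty word, so $\epsilon\ne1$.

In the types of Theorem~\ref{tmain}, put $\epsilon'=\epsilon$. In type $F_4$, let $\alpha_1,\alpha_2$ be the long simple roots, and put $\epsilon'=a_1^4=a_2^4$. In both cases, $\epsilon'$ is a central idempotent, and
\begin{equation}\label{eeps2}
a_l^4\,\epsilon'=\epsilon'\quad\mbox{for all }l.
\end{equation}

\section{The sheaf of curves}\label{ssheaf}

\subsection{Idempotence}

Define $\CF=[\bU]$. By \eqref{edense}, we also have $\CF\simeq[\CU]$. Hence $\CF$ is $B$-equivariant, and constant on each cell. By Lemma~\ref{lsub} and the Thom isomorphism for submanifolds of finite codimension~\cite{Ee}, we have
\begin{equation}\label{estalk}
\CF_x\simeq C_*(\CL(x))[D].
\end{equation}
In particular, the top cohomology sheaf $\CH^{-D}\CF$ is the linearization of the sheaf of sets with stalks $\pi_0(\CL(x))$.

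\begin{Proposition}\label{pidem}
Let $V$ be $\bU$, or an interval $[0,\theta]$ mapping to $K$ by $x_i$. Then the base point of $V$ induces isomorphisms
$$
\CF\to\CF*[V],\qquad\CF\to[V]*\CF.
$$
\end{Proposition}

\begin{proof}
The inclusion $\bU\to\bU\times V$ is a homotopy equivalence over $K$. Concatenation is a homotopy inverse. The homotopy transfers a growing initial part of the second curve to the end of the first. The other side is symmetric.
\end{proof}

Taking stalks at $y$ when $V$ is an interval, we see that the pullback of $\CF$ under $t\mapsto y\,x_i(t)$ has no compactly supported cohomology on $(-\theta,0]$. In other words, the generization map $\CF_y\to\CF_{yx_i(-t)}$ is an isomorphism for small $t>0$.

Every element of $\tW$ is uniquely of the form $mn_vn_0$ with $m\in M$ and $v\in W$. Using \eqref{estep} and the fact that $n_0$ permutes the $n_i$, we obtain the following.

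\begin{Lemma}\label{lchop}
If $vs_i>v$, the generization map from the stalk of $\CF$ on $X_{mn_{vs_i}n_0}$ to its stalk on $X_{mn_vn_0}$ is an isomorphism. Consequently, the stalk on $X_{mn_vn_0}$ is isomorphic to $\CF_m$ for every $v$. The same holds for each direct summand of $\CF$.
\end{Lemma}

\subsection{Endomorphisms}

Proposition~\ref{pidem} says that $\delta_1\to\CF$ is an idempotent algebra. Thus $\CF*-$ is a localization functor, and $\CF$ is the unit of the monoidal category of sheaves of the form $\CF*\CG*\CF$. Therefore $R=\End(\CF)$ is an $E_2$-algebra, and $H_*(R)$ is graded commutative.

A curve $a\in\bU$ with endpoint $x$ gives a map $\delta_x\to\CF$. Convolving with $\CF$ on the left gives the $R$-linear map $\CF*\delta_x\to\CF$ of {\em appending} $a$. Convolving on the right gives the map of {\em prepending} $a$. For a loop, the two define the same element of $H_0(R)$, by the Eckmann--Hilton argument.

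\begin{Lemma}\label{lend}
The $R$-module $\CF_1[-D]$ is free of rank one. Hence $H_*(R)\simeq H_*(\CL)$. Appending loops gives a ring isomorphism $\kk[\Pi_1]\simeq H_0(R)$.
\end{Lemma}

\begin{proof}
By Section~\ref{sscells}, the sheaf $[U]=\kk_U[D]$ is a convolution of sheaves of intervals. So $\CF*[U]\simeq\CF$, and we have $R$-linear isomorphisms
$$
R\simeq\Hom(\CF*[U],\CF)\simeq\Hom([U],\CF)\simeq\CF_{n_0}[-D]\simeq\CF_1[-D].
$$
This module is also $\Gamma_c(U,\CF)=C_*(\ev^{-1}U)$. By Proposition~\ref{pcomp}, its $H_0$ is free of rank one over $\kk[\Pi_1]$, as well as over $H_0(R)$.
\end{proof}

An idempotent $e\in H_0(R)$ defines a summand $e\CF$ of the unit $\CF$. It is again an idempotent algebra, and $R_e=\End(e\CF)$ is an $E_2$-algebra with homology $eH_*(\CL)$.

\begin{Lemma}\label{lvanish}
If $ea_j^2=0$ and $\alpha_j(m)=-1$, then $(e\CF)_m=0$.
\end{Lemma}

\begin{proof}
By \eqref{econj}, the diffeomorphism $y\mapsto x_j(\theta)\,y\,x_j(\theta)$ fixes $m$. So
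$$
\Gamma\mapsto x_j[0,\theta]\cdot\Gamma\cdot x_j[0,\theta],\qquad0\le\theta\le2\pi,
$$
is a homotopy of self-maps of the pair $(\bU,\bU\setminus\ev^{-1}(m))$. It follows that appending $a_j^2$ is surjective on the homology of $\CF_m$.
\end{proof}

\begin{Lemma}\label{lconst}
Suppose $ea_j^4=e$ for all $j$ in a set $J$ of nodes. Let $K_J\subset K$ be generated by the corresponding subgroups $x_j(\R)$. Then $e\CF$ is locally constant on each double coset $K_JyK_J$.
\end{Lemma}

\begin{proof}
Let $j\in J$. Pull back $e\CF$ under $t\mapsto y\,x_j(t)$, where $y$ is chosen so that the curve changes cells on $\pi\Z$. We have seen that generization to the left is an isomorphism at these points.

Appending $a_j$ is invertible on $e\CF$. It is the map $e\CF*\delta_{m_j}\to e\CF*[V]\simeq e\CF$ induced by the second endpoint of $V=[0,\pi]$. Hence the pullback has no compactly supported cohomology on the intervals $[t,t+\pi)$, and generization to the right is an isomorphism as well. So the pullback is constant. By symmetry, the same holds for the curves $t\mapsto x_j(t)\,y$.

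By \cite[Proposition 2.7.8]{KS}, each cohomology sheaf of $e\CF$ is therefore invariant under these flows. Its pullback to $\R^l$ under any composition of $l$ such flows applied to $y$ is constant. Every point of $K_JyK_J$ is the image of a point where one of these maps is a submersion onto the double coset.
\end{proof}

\subsection{The flexible summand}

Let $\CP$ be the space of all paths in $K$ starting at $1$.

\begin{Proposition}\label{pflex}
In the types of Table~1, the natural map $\CF\to[\CP]$ vanishes on $(1-\epsilon')\CF$ and restricts to an isomorphism on $\epsilon'\CF$.
\end{Proposition}

\begin{proof}
If $\CG$ is locally constant, the stalks of $\CG*[V]$ and $[V]*\CG$ are chains on $V$ with local coefficients. So convolution with a pointed contractible $V$ does not change $\CG$. Apply this to $\CG=[\CP]$ and $V=\bU$. It identifies our map with $\CF\to\CF*[\CP]$.

The idempotent $\epsilon'$ acts on $[\CP]$ by adding a loop, which is invertible. So it acts as the identity, and $(1-\epsilon')\CF*[\CP]=0$. By \eqref{eeps2} and Lemma~\ref{lconst}, the sheaf $\epsilon'\CF$ is locally constant. Since $\CP$ is contractible, $\epsilon'\CF\to\epsilon'\CF*[\CP]$ is an isomorphism.
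\end{proof}

\section{Hopf algebras}\label{shopf}

\subsection{The convolution square}

Call an idempotent $e\in H_0(R)$ {\em elementary} if $H_0(R_e)=\kk$, and each stalk of $e\CF[-D]$ is either zero or free of rank one over $R_e$. For such $e$, put
$$
\CC_e=\CH^{-D}(e\CF),\qquad T_e=\Tor_*^{R_e}(\kk,\kk).
$$
The stalks of $\CC_e$ have dimension at most one.

\begin{Lemma}\label{lsquare}
The homology of $(\CC_e*\CC_e)_x[D]$ is $T_e$ if $(\CC_e)_x\ne0$, and zero otherwise.
\end{Lemma}

\begin{proof}
Write $\CE=e\CF$. Looking at stalks, we have $\CC_e[D]\simeq\kk\otimes_{R_e}\CE$. Convolution preserves colimits and $\CE*\CE\simeq\CE$, so $\CE*\CC_e\simeq\CC_e$. Therefore
$$
\CC_e[D]*\CC_e\simeq\kk\otimes_{R_e}(\CE*\CC_e)\simeq\kk\otimes_{R_e}\CC_e .
$$
Since $R_e$ is connective with $H_0=\kk$, the augmentation is its only action on a one-dimensional vector space.
\end{proof}

\subsection{Recovering the homology}

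\begin{Proposition}\label{phopf}
Let $e$ be elementary. Suppose that $\kk$ has characteristic zero, or that $\dim T_e$ is a power of two. Then the Poincar\'e polynomial of $T_e$ has the form $\prod_j(1+t^{d_j})$ with all $d_j\ge3$ odd, and the Poincar\'e series of $H_*(R_e)$ is $\prod_j(1-t^{d_j-1})^{-1}$.
\end{Proposition}

\begin{proof}
The truncation $R_e\to\kk$ is a map of $E_2$-algebras. The bar construction is a symmetric monoidal functor from augmented algebras to coalgebras, so it takes $R_e$ to a bialgebra; see \cite[Sections 5.1.2 and 5.2.2]{HA}. Thus $T_e$ is a connected graded Hopf algebra. It vanishes in degree one, since $H_0(R_e)=\kk$. It is finite-dimensional by Lemma~\ref{lsquare}.

Let $H$ be its dual, and filter $H$ by powers of the augmentation ideal. By Milnor and Moore~\cite[Sections 5--7]{MM}, the associated graded is the enveloping algebra of a graded Lie algebra $L$, or its restricted enveloping algebra in characteristic $p$. By the Poincar\'e--Birkhoff--Witt theorem, a nonzero even element of $L$ would make $\dim H$ infinite in characteristic zero, and divisible by $p$ in characteristic $p$. So $L$ is odd, hence abelian, and $\operatorname{gr}H$ is an exterior algebra on generators of odd degrees $d_j\geq 3$.

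Consider May's spectral sequence~\cite{May} and the cobar spectral sequence
$$
\Ext_{\operatorname{gr}H}(\kk,\kk)\Rightarrow\Ext_H(\kk,\kk),\qquad
\Ext_H^{s,t}(\kk,\kk)\Rightarrow H_{t-s}(R_e).
$$
The second converges because the bar coalgebra is simply connected. The algebra $\Ext_{\operatorname{gr}H}(\kk,\kk)$ is polynomial on generators with $(s,t)=(1,d_j)$. It lies in even total degree $t-s$, so both spectral sequences collapse.
\end{proof}

\section{The convex summand}\label{sdual}

\subsection{The dual flag manifold}

A {\em sign system} assigns a number $\eta(w,w')=\pm1$ to each cover $w'\lessdot w$ in $W$, so that the product of the four signs in each Bruhat interval of length two is $-1$. Let $T(\eta)$ have basis $W$, graded by length, with the operator
$$
\partial w=\sum_{w'\lessdot w,\ \hat w'=\hat w}\eta(w,w')\,w' .
$$

\begin{Proposition}\label{pkoch}
For every sign system $\eta$, the operator $\partial$ is a differential, and the homology of $T(\eta)$ is isomorphic to $H_*(\check K)$.
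\end{Proposition}

\begin{proof}
First, any two sign systems differ by changing the signs of basis vectors. Indeed, suppose they agree on all covers of smaller length than $w$. Their ratio takes the same value on $w'\lessdot w$ and $w''\lessdot w$ whenever $w'$ and $w''$ cover a common element. Bruhat intervals are shellable~\cite{BW}, so this relation connects all the elements covered by $w$. Hence the ratio is constant, and we may absorb it into $w$. It therefore suffices to treat one sign system.

Take $\check K$ inside the real points of the simply connected split group with the dual root system. Section~\ref{sscells} applies to it, since no $m_\beta$ is trivial there. Let $\eta(w,w')$ be the incidence number of the face $\theta_j=0$. Lusztig's cells in the totally nonnegative part of the unipotent group are open subsets of the cells $X_{n_w}$, and their closures are given by the Bruhat order~\cite{Lu}. So $\eta$ gives the differential of their Borel--Moore chain complex, and is a sign system.

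The flag manifold $\check K/\check M$ has one cell for each $w$. The coefficient of $w'$ in the boundary of $w$ is the sum of the contributions $\pm1$ of the two faces, so it is $0$ or $2\eta(w,w')$. Write $w=s_\beta w'$ and $w'\rho^\vee-w\rho^\vee=c\,\beta^\vee$. Kocherlakota's theorem~\cite{Ko,RSM}, applied to the dual root system, states that the coefficient is nonzero exactly when $c$ is even. By \eqref{ehat} and $m_\beta\ne1$, this is the condition $\hat w'=\hat w$.

Thus the cellular differential is $2\partial$. Finally, the finite $2$-group $\check M$ acts trivially on the homology of the connected group $\check K$, so $H_*(\check K/\check M)\simeq H_*(\check K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{tdual}}\label{ssproofdual}

Put $e=1-\epsilon$. By \eqref{eeps}, it is annihilated by every nonempty word, and it is nonzero. So $H_0(R_e)=\kk$ by Lemma~\ref{lend}. By Lemma~\ref{lvanish}, we have $(e\CF)_m=0$ for $m\ne1$. By Lemmas~\ref{lchop} and~\ref{lend}, the idempotent $e$ is elementary, and $\CC=\CC_e$ has nonzero stalks exactly on
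$$
Q=\bigcup_{v\in W}X_{n_vn_0}=\bigcup_{v\in W}X_{n_0n_v}.
$$

For $x\in Q$, exactly one component of $\CL(x)$ has nonzero image in $\CC_x$. This holds on $U$ by Proposition~\ref{pcomp}, and elsewhere by Lemma~\ref{lchop}. So each nonzero stalk has a preferred generator, and generization takes it to the preferred generator or to zero. Orient the cells. In the cellular complex computing $\Gamma_c(K,\CC)$, each cover $v'\lessdot v$ has a coefficient $\eta(v,v')\in\{0,\pm1\}$. It is an incidence number times a generization coefficient.

\begin{Lemma}\label{lsign}
The numbers $\eta(v,v')$ form a sign system.
\end{Lemma}

\begin{proof}
The differential squares to zero, so it suffices to show that they are nonzero. If $v'=vs_i$, this is Lemma~\ref{lchop}. In general, we use induction on $\ell(v)$. Choose a simple reflection $s$ with $vs<v$, and suppose $v'\ne vs$. By the lifting property of the Bruhat order, $v's$ is covered by both $v'$ and $vs$. Hence
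$$
\eta(v,v')\,\eta(v',v's)+\eta(v,vs)\,\eta(vs,v's)=0,
$$
and the second term is nonzero by induction.
\end{proof}

The stalk $(\CC*\CC)_m$ is the compactly supported cohomology of the sheaf with stalks $\CC_y\otimes\CC_{y^{-1}m}$. For $y\in X_{n_vn_0}$, the point $y^{-1}m$ lies in the cell of $n_0n_v^{-1}m$. This cell is in $Q$ exactly when $n_v^{-1}m=n_{v^{-1}}$, that is, when $\hat v=m$. By Lemma~\ref{lsign}, for a cover between two such elements, the generization coefficients of both factors equal one. Since $X_{n_vn_0}$ has codimension $\ell(v)$, we conclude that
$$
\bigoplus_{m\in M}(\CC*\CC)_m[D]\simeq T(\eta).
$$

By Lemma~\ref{lsquare}, only $m=1$ contributes homology, and it contributes $T_e$. So $T_e\simeq H_*(\check K)$ as graded vector spaces, by Proposition~\ref{pkoch}. The group $\check K$ is locally a product of classical groups, and the order of its fundamental group is a power of two. Hence its Poincar\'e polynomial over $\kk$ is $\prod(1+t^{2p_j+1})$, where the $p_j$ are its exponents. Proposition~\ref{phopf} shows that $eH_*(\CL)$ has Poincar\'e series $P_{\check K}(t)$. \qed

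\section{Type $F_4$}\label{sf4}

In this section, $\fg$ has type $F_4$ and $\kk$ has characteristic zero. It remains to study $(\epsilon-\epsilon')\CF$. This summand belongs to the pair of long simple roots, which also defines the second positive structure of Guichard and Wienhard~\cite{GW} on this group.

\subsection{Two more summands}\label{sstwo}

Let $J=\{3,4\}$ be the set of short nodes. Then $K_J\simeq\SO_3$. The group $M_J=M\cap K_J=\langle m_3,m_4\rangle$ is the common kernel of $\alpha_1,\alpha_2$ on $M$, and also of all the long roots. So it is normal in $\tW$, and reflections in long roots act trivially on it.

Each relation \eqref{erel} contains one of $a_1,a_2$ on both sides or on neither side. The nonempty words in $a_3,a_4$ form the quaternion group $Q_8$, with identity $\epsilon$ and central element $z=a_3^2$. Thus $\Pi=\{1\}\sqcup Q_8\sqcup\epsilon'\Pi$. It follows that $\epsilon-\epsilon'$ is the sum of the two idempotents
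$$
e_\pm=\tfrac12(1\pm z)(\epsilon-\epsilon'),
$$
and that $H_0(R_{e_\pm})=\kk$.

By Lemma~\ref{lvanish}, the stalk $(e_\pm\CF)_m$ vanishes for $m\notin M_J$. For $m\in M_J$, appending a word in $a_3,a_4$ identifies it with the stalk at $1$. So $e_\pm$ are elementary, and $\CC_\pm=\CC_{e_\pm}$ has nonzero stalks exactly on $M_JQ$. By Lemma~\ref{lsquare}, the degree $q$ part of $T_\pm=T_{e_\pm}$ is
$$
H_c^{24-q}(K,\CS_\pm),\qquad\CS_\pm=\CC_\pm\otimes\iota^*\CC_\pm,
$$
where $\iota$ is inversion. As in Section~\ref{ssproofdual}, the sheaf $\CS_\pm$ has nonzero stalks on the cells of $mn_vn_0$ with $m\in M_J$ and $\hat v\in M_J$.

\subsection{Strata}

We use the coordinates in which the long roots are $\pm\varepsilon_i\pm\varepsilon_j$, and
$$
\alpha_1=\varepsilon_2-\varepsilon_3,\quad\alpha_2=\varepsilon_3-\varepsilon_4,\quad\alpha_3=\varepsilon_4,\quad\alpha_4=\tfrac12(1,-1,-1,-1).
$$
Let $\Lambda$ be the root lattice, and $\Lambda_0$ the lattice spanned by the long roots. Then $\Lambda/\Lambda_0$ is the character group of $M_J$. We have $W=W(D_4)\rtimes W_J$, where $W(D_4)$ is generated by the reflections in long roots and $W_J=\langle s_3,s_4\rangle$. The half-sum of the long positive roots is $\lambda=(3,2,1,0)$, and its stabilizer is $W_J$. Note that $w_0=-1$ and that $n_0$ is central in $\tW$.

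For $v\in W$, put $\mu=v\lambda$. The long roots contribute $(\lambda-\mu)(-1)$ to the product \eqref{ehat}, and the short roots contribute elements of $M_J$. So $\hat v\in M_J$ exactly when $(\lambda-\mu)/2\in\Lambda$. This means that $\mu$ is one of the $64$ signed permutations of $\lambda$ whose entries alternate in parity.

Let $P=K_JB$, the identity component of a parabolic subgroup. By Lemma~\ref{lconst} and constancy on cells, $\CS_\pm$ is locally constant on each set $K\cap PnP$. The strata on which it is nonzero are
$$
O_\mu=K\cap Pn_vn_0P,
$$
one for each $W_J$-orbit of the $64$ vectors. The normal space to $O_\mu$ is the sum of the root spaces of $-\beta$, for $\beta$ in
$$
I(\mu)=\{\beta\ :\ \langle\beta,\lambda\rangle>0>\langle\beta,\mu\rangle\}.
$$
So its codimension is $d(\mu)=|I(\mu)|$.

Choose $v\in W(D_4)$, so that $n=n_vn_0$ centralizes $M_J$. The stratum $O_\mu$ is homotopy equivalent to $K_J\times_SK_J$, where $S=K_J\cap nK_Jn^{-1}$. The group $S$ is $\SO_3$, $\mathrm O_2$ or $M_J$, according as $\mu$ is orthogonal to three, one or none of the positive roots of $W_J$.

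\begin{Lemma}\label{lmono}
The tensor product of $\CS_\pm|O_\mu$ with the orientation sheaf of $O_\mu$ is given by a character $\chi_\pm$ of $\pi_0(S)$. Its restriction to $M_J$, as an element of $\Lambda/\Lambda_0$, is
$$
\chi_+=\sum_{\beta\in I(\mu)}\beta,\qquad\chi_-=\chi_++\tfrac12(\lambda-\mu).
$$
\end{Lemma}

\begin{proof}
Parallel transport of $\CC_\pm$ along the right and left actions of $K_J$ is given by appending and prepending arcs of $x_3,x_4$. So these operations factor through $\Spin_3$, whose central element is $z$. The monodromy of $\CC_\pm$ around the nontrivial loop of either copy of $K_J$ is $\pm1$, and that of $\CS_\pm$ is $1$. This proves the first assertion.

Let $m\in M_J$, and lift it to $q\in Q_8\subset\Spin_3$. We must compute the monodromy around the loop $t\mapsto q(t)\,n\,q(t)^{-1}$. The orientation sheaf contributes $\prod_{\beta\in I(\mu)}\beta(m)$. On $\CC_\pm$, the monodromy is the ratio of prepending $q$ to appending $q$.

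Fix a generator $\xi$ of the stalk of $\CC_\pm$ at $n_0$. Then $q\xi=\psi\,\xi q$ for a scalar $\psi$. We have $\psi^2=1$, since $q^2$ is a loop. Put $b_i=x_i[0,\pi/2]$. Let $b$ be the product of the $b_i$ along a reduced word for $v$, and let $b'$ be the reversed product. Lift $\hat v$ to $h\in Q_8$. By Lemma~\ref{lchop}, the stalks at $n$ and at $n^{-1}=n_0n_{v^{-1}}\hat v$ are generated by $\xi b$ and $\xi b'h$.

As in \eqref{ehtpy}, the arcs $b_1,b_2$ commute with $a_3,a_4$ up to homotopy with fixed endpoints. Therefore moving $q$ past $b$ conjugates it by the element $\bar b\in\Spin_3$ obtained by deleting the letters $b_1,b_2$. Since $v\in W(D_4)$, we have $\bar b\in Q_8$, and likewise $\bar b'\in Q_8$. So the monodromy of $\CS_\pm$ is the scalar by which the commutator of $q$ and $\bar b\,\bar b'h$ acts. For $\CS_+$, this is $1$.

The image of $\bar b\,\bar b'$ in $M_J$ is the part of the product \eqref{ehat} taken over short roots. Hence the image of $\bar b\,\bar b'h$ is $(\lambda-\mu)(-1)$. The commutator pairing of $Q_8$ identifies $M_J$ with its character group. For a short root $\beta$, it takes $m_\beta=(2\beta)(-1)$ to the class of $\beta$. So it takes $(\lambda-\mu)(-1)$ to the class of $(\lambda-\mu)/2$.
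\end{proof}

\subsection{The computation}

\begin{Proposition}\label{pf4}
The degrees $d_j$ of Proposition~\ref{phopf} are $3,3,5,13$ for $T_+$, and $3,3,7,11$ for $T_-$.
\end{Proposition}

\begin{proof}
The stratification gives a spectral sequence converging to $T_\pm$. The space $K_J\times_SK_J$ is a principal $\SO_3$-bundle over $K_J/S$, which has dimension at most three. By Poincar\'e duality, $O_\mu$ therefore contributes
$$
t^{d(\mu)}(1+t^3)\,h_\pm(t)
$$
to the first page, where $h_\pm$ is the Poincar\'e polynomial of $H_*(K_J/S;\chi_\pm)$. If $S=\SO_3$, then $h_\pm=1$. If $S=\mathrm O_2$, it is $1$ or $t^2$, according as $\chi_\pm$ is trivial or not. If $S=M_J$, it is $1+t^3$ or $0$ in the same two cases.

Each $W_J$-orbit has one representative with $\mu_4\ge0$ and $\mu_1\ge\mu_2+\mu_3+\mu_4$. There are twenty. To find $I(\mu)$, note that the roots positive on $\lambda$ are
$$
\varepsilon_i\pm\varepsilon_j\ (i<j),\quad\varepsilon_1,\varepsilon_2,\varepsilon_3,\quad
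\tfrac12(1,1,1,\pm1),\quad\tfrac12(1,1,-1,\pm1),\quad\tfrac12(1,-1,1,\pm1).
$$
Lemma~\ref{lmono} gives the following values for the nine representatives with $d\le8$.
$$
\begin{array}{|l|c|c|c|c|}
\hline
\mu & d & S & h_+ & h_-\\
\hline
(3,2,1,0) & 0 & \SO_3 & 1 & 1\\
(3,0,1,2) & 3 & \mathrm O_2 & 1 & 1\\
(3,2,-1,0) & 3 & \mathrm O_2 & t^2 & 1\\
(3,0,-1,2) & 4 & M_J & 0 & 1+t^3\\
(3,-2,1,0) & 5 & \mathrm O_2 & t^2 & t^2\\
(1,-2,3,0) & 8 & \SO_3 & 1 & 1\\
(1,2,-3,0),\ (3,-2,-1,0),\ (2,-1,0,3) & 8 & \mathrm O_2 & 1 & t^2\\
\hline
\end{array}
$$
The other eleven are
$$
\begin{array}{ll}
d=9: & (1,0,-3,2),\ (2,-3,0,1),\\
d=11: & (1,-2,-3,0),\ (0,-1,-2,3),\ (0,-3,2,1),\\
d=13: & (-1,2,-3,0),\\
d=14: & (-1,0,-3,2),\ (0,-3,-2,1),\\
d=16: & (-1,-2,-3,0),\ (-2,-3,0,1),\\
d=21: & (-3,-2,-1,0).
\end{array}
$$
The last has $S=\SO_3$ and contributes $t^{21}+t^{24}$. No other stratum contributes above degree $22$. So $T_\pm$ has top degree $24$. By Proposition~\ref{phopf}, its Poincar\'e polynomial is $\prod(1+t^{d_j})$, where the $d_j\ge3$ are odd and have sum $24$. The differentials of the spectral sequence lower total degree by one.

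For $T_+$, the first page has Poincar\'e polynomial
$$
1+2t^3+t^5+t^6+t^7+O(t^8).
$$
The classes of degree $3$ survive, so exactly two of the $d_j$ equal $3$. Then $T_+$ is nonzero in degree $6$, so the class of degree $6$ survives. Hence the class of degree $5$ survives too, and exactly one $d_j$ equals $5$. The remaining $d_j$ are at least $7$ and have sum $13$, so there is just one.

For $T_-$, the first page has Poincar\'e polynomial
$$
1+3t^3+t^4+2t^6+3t^7+t^8+O(t^9).
$$
The product formula shows that $T_-$ vanishes in degree $4$. Since there is nothing in degree $5$, the class of degree $4$ kills a class of degree $3$. So exactly two of the $d_j$ equal $3$, none equals $5$, and $T_-$ has dimension one in degree $6$. Thus the differentials from degree $7$ have total rank one, and those into degree $7$ have total rank at most one. A class of degree $7$ survives, so some $d_j$ equals $7$. The remaining $d_j$ are at least $7$ and have sum $11$, so again there is just one.
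\end{proof}

\section{Conclusion of the proofs}\label{sconc}

\subsection{Arbitrary endpoints}

Put
$$
P'(t)=\frac1{(1-t^2)^2(1-t^4)(1-t^{12})}.
$$

\begin{Theorem}\label{tall}
Let $\fg$ be as in Table~1, and let $x\in X_{mn_vn_0}$ with $m\in M$ and $v\in W$. The inclusion of $\CL(x)$ in the space of all paths from $1$ to $x$ is surjective on homology.
\begin{enumerate}
\item Outside type $F_4$, the kernel has Poincar\'e series $P_K(t)$ if $m=1$, and vanishes otherwise.
\item In type $F_4$ and characteristic zero, the kernel has Poincar\'e series $2P_K(t)+P'(t)$ if $m=1$, and $P_K(t)+P'(t)$ if $1\ne m\in M_J$. It vanishes if $m\notin M_J$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{estalk} and Proposition~\ref{pflex}, the map is surjective, and its kernel is the homology of the stalk of $(1-\epsilon')\CF[-D]$ at $x$. By Lemma~\ref{lchop}, we may take $x=m$. By Section~\ref{ssproofdual}, the summand $(1-\epsilon)\CF$ contributes $P_{\check K}=P_K$ if $m=1$, and zero otherwise. This proves (1), where $\epsilon'=\epsilon$.

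In type $F_4$, we have $1-\epsilon'=(1-\epsilon)+e_++e_-$. By Section~\ref{sstwo}, the last two summands contribute exactly when $m\in M_J$. By Propositions~\ref{phopf} and~\ref{pf4}, they contribute $P'$ and $P_K$ respectively.
\end{proof}

The loop space $\Omega K$ has Poincar\'e series $|\pi_1(K)|P_K(t)$. So Theorems~\ref{tmain} and~\ref{tf4} are the case $x=1$.

\end{document}
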